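\documentclass[12pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ob}[thm]{Observation}
\newtheorem{ex}[thm]{Example}
\newtheorem{emp}[thm]{}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sK}{\mathcal K}
\newcommand{\sB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eH}{\mathfrak H}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{Hilbert Modules without Unit Vectors\\ over Weakly Infinite-Dimensional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
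\maketitle

\begin{abstract}
\noindent
Two theorems about continuous fields are known to hold over finite-dimensional compact spaces and to fail over certain strongly infinite-dimensional ones. One is the Dixmier--Douady theorem that a separable field of infinite-dimensional Hilbert spaces is trivial. The other says that a separable $C(X)$-algebra with stable fibres is stable. We show that neither extends to weakly infinite-dimensional spaces. Over a compact metrizable space of transfinite covering dimension $\omega$, the least infinite value, we construct continuum many pairwise nonisomorphic fields of infinite-dimensional Hilbert spaces in which every continuous section has a zero. This also answers negatively, for weakly infinite-dimensional compacta, Michael's question about selections avoiding a point.
\end{abstract}

\section{Introduction}

Let $X$ be a compact metrizable space. A countably generated Hilbert module $E$ over $C(X)$ is the module of sections of a separable continuous field of Hilbert spaces $(E_z)_{z\in X}$. If $X$ is finite-dimensional and all fibres $E_z$ are infinite-dimensional, then a theorem of Dixmier and Douady \cite{DD63} says that the field is trivial:
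\begin{equation}\label{triv}
E~\cong~\ell^2(C(X)).
\end{equation}
In the same paper they show that \eqref{triv} may fail over an infinite product of projective spaces. Such a product contains a Hilbert cube, so it is \emph{strongly infinite-dimensional} in the sense of Alexandroff. This leaves the other half of Alexandroff's dichotomy undecided.

\medskip\noindent
\textbf{Problem 1.} Suppose $X$ is weakly infinite-dimensional and all fibres of $E$ are infinite-dimensional. Does \eqref{triv} hold? Does $E$ at least contain a unit vector?

\medskip
The algebra $\sK(E)$ of compact operators has the stable fibres $\sK(E_z)$, and it is itself stable if \eqref{triv} holds. So Problem 1 has a companion for $C^*$-algebras.

\medskip\noindent
\textbf{Problem 2.} Suppose $X$ is weakly infinite-dimensional. Is every separable $C(X)$-algebra with stable fibres stable?

\medskip
We answer both problems in the negative (Theorems \ref{DDthm} and \ref{stabthm}). The module is a direct sum of line bundles. It has no unit vector, none of its finite multiples is trivial, and no matrix algebra over $\sK(E)$ is stable. The base has transfinite covering dimension $\omega$ in the sense of Borst \cite{Bor88}. Every space of smaller transfinite dimension is finite-dimensional, so on that scale the hypothesis of Dixmier and Douady cannot be weakened at all.

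\medskip
The existence of a unit vector is a special case of a question of Michael \cite{Mic88}. He asked whether a lower semicontinuous family of infinite-dimensional closed convex sets admits a continuous selection that avoids a given point. Dranishnikov \cite{Dra88a} gave a counterexample over the Hilbert cube. In the positive direction, Gutev and Valov \cite{GV02}, building on Uspenskij \cite{Usp98}, obtained such selections over all spaces with \emph{property C} in the sense of Addis and Gresham \cite{AG78}. These spaces are weakly infinite-dimensional. They include the countable-dimensional spaces and Pol's compactum \cite{Pol81}. For Problem 2, Hirshberg, R{\o}rdam and Winter \cite{HRW07} proved that stability passes from the fibres to the algebra when $X$ is finite-dimensional, and they gave counterexamples over infinite-dimensional spaces. To our knowledge, no counterexample to either statement was known over a weakly infinite-dimensional base.

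Our base necessarily lacks property C (Corollary \ref{Ccor}). A weakly infinite-dimensional compactum without property C was announced by Borst \cite{Bor05}. We have not seen a published proof, we do not use that result, and we claim no priority for the corollary. Failure of property C is a statement about open covers, and we do not know how to obtain a nontrivial field from it alone. In particular, we do not determine the exact class of spaces over which \eqref{triv} holds.

Our obstruction is the classical one, used in \cite{DD63} and later by Villadsen \cite{Vil98} and R{\o}rdam \cite{Ror97}: a sum of line bundles has no unit vector if all finite products of their Chern classes are nonzero. The work is to keep these products alive on a weakly infinite-dimensional space. We start with a product of projective spaces and a Hilbert cube, and remove countably many open sets, which we call \emph{holes}. Each hole makes one finite family of pairs of closed sets inessential. Families with the same first pair are treated on different levels of one real function, so that their holes are disjoint. Assigning different tasks to different levels is a device familiar from the examples of Rubin, Schori and Walsh \cite{RSW79}. Carrying a cohomology class through infinitely many modifications of a space is the strategy of Dranishnikov \cite{Dra88b}.

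Our holes do destroy cohomology. But each hole is cohomologically a high suspension, so the top Steenrod squares vanish on it. The main point, Theorem \ref{systhm}, is that a suitable composite of such squares vanishes on a union of holes. The length of the composite depends only on the number of first pairs involved, and not on the number of holes. On the products of Chern classes the composite does not vanish, provided the dimensions of the projective spaces tend to infinity.

\medskip
The plan is the following. Section \ref{uvsec} contains what we need about unit vectors. In Section \ref{holesec} we compute the cohomology of one hole, and in Section \ref{syssec} we treat finite unions of holes. Section \ref{polysec} describes the effect of the squares on polynomials. In Section \ref{basesec} we construct the base space (Theorem \ref{basethm}). Sections \ref{P1sec} and \ref{P2sec} give the answers to Problems 1 and 2. Section \ref{exsec} shows that the growth condition on the projective spaces cannot be omitted, and that Problems 1 and 2 have negative answers even for absolute retracts.

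\medskip\noindent
\textbf{Notations, conventions and standard facts.}

\begin{emp}\label{Idim}
All spaces are separable and metrizable, a \emph{compactum} is a compact one, and $I:=[-1,1]$. A \emph{pair} in a compactum $X$ is a pair $(A,B)$ of disjoint closed subsets. A finite family of pairs $(A_i,B_i)$ is \emph{inessential}, if there are continuous functions $h_i\colon X\to\R$ without a common zero such that $h_i<0$ on $A_i$ and $h_i>0$ on $B_i$. Equivalently, there are partitions between $A_i$ and $B_i$ with empty intersection. We have $\dim X\le d$ exactly when every family of $d+1$ pairs is inessential.

The compactum $X$ is \emph{weakly infinite-dimensional}, if every infinite sequence of pairs has an inessential initial segment. Otherwise it is \emph{strongly infinite-dimensional}; see \cite{Eng95}. We write $\dim X\le\omega$, if for every pair there is a number $k$ such that each family of $k$ pairs that begins with the given pair is inessential. This is the meaning of that inequality for the transfinite dimension of \cite{Bor88}. Evidently, it implies that $X$ is weakly infinite-dimensional.
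\end{emp}

\begin{emp}\label{Imod}
For Hilbert modules see \cite{Lan95}. The algebra $\sB^a(E)$ of adjointable operators is the multiplier algebra of $\sK(E)$. We write $E^k$ for the direct sum of $k$ copies of $E$. We call $\xi\in E$ a \emph{unit vector}, if $\langle\xi,\xi\rangle=1$. Over $C(X)$, every section without zeros can be normalized to a unit vector, and $E$ is \emph{full} if all its fibres are nonzero. We identify a Hermitian line bundle with its module of continuous sections.
\end{emp}

\begin{emp}\label{Icoh}
By $H^*$ we denote \v Cech cohomology with coefficients in $\F_2$. For locally compact $Y$, the cohomology with compact supports $H_c^*(Y)$ is the reduced cohomology of the one-point compactification. We use the following facts; see \cite{Spa66}. For open $O\subset Y$ there is an exact sequence
\begin{equation}\label{les}
H_c^q(O)\longrightarrow H_c^q(Y)\longrightarrow H_c^q(Y\setminus O)\overset{\delta}{\longrightarrow}H_c^{q+1}(O).
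\end{equation}
We have $H_c^*(Y\times[0,1))=0$, so that $\delta$ gives an isomorphism $H_c^q(Y)\to H_c^{q+1}(Y\times\R)$. On compacta, $H^*$ is \emph{continuous}: it turns inverse limits, in particular decreasing intersections, into direct limits.
\end{emp}

\begin{emp}\label{ISq}
The Steenrod squares $\Sq^i\colon H_c^q\to H_c^{q+i}$ are additive and commute with all maps in \eqref{les}. They fulfil the Cartan formula, and $\Sq^i$ vanishes on $H_c^q$ for $i>q$; see \cite{SE62}. It is convenient to count them from the top. For an integer $c\ge0$ and a class $x$ of degree $q$ we put
\[
\Sq_cx~:=~\Sq^{q-c}x,
\]
which is $0$ if $c>q$. Since $\delta$ raises the degree by one,
\begin{equation}\label{shift}
\delta\circ\Sq_c~=~\Sq_{c+1}\circ\,\delta.
\end{equation}
\end{emp}

\section{Prerequisites on unit vectors}\label{uvsec}

This section reduces our problems to cohomology. Throughout, $X$ is a compactum. For a complex line bundle $L$ we denote by $c_1(L)\in H^2(X)$ its first Chern class reduced modulo $2$.

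\begin{lem}\label{cuplem}
Suppose countably many line bundles $L_n$ over $X$ have continuous sections $\xi_n$ without a common zero. Then $\prod_{n\in S_0}c_1(L_n)=0$ for some finite set $S_0$ of indices. This applies, in particular, if $\bigoplus_nL_n$ has a unit vector.
\end{lem}

\begin{proof}
By compactness there are a finite set $S_0$ and $\varepsilon>0$ such that the closed sets $Z_n:=\{z\colon\|\xi_n(z)\|\ge\varepsilon\}$ $(n\in S_0)$ cover $X$. The bundle $L_n$ is trivial on $Z_n$, so $c_1(L_n)$ comes from $H^2(X,Z_n)$. The product therefore comes from $H^*(X,\bigcup_{n\in S_0}Z_n)=0$.
\end{proof}

Absence of unit vectors never persists in all finite multiples of a full module.

\begin{lem}[Skeide {\cite[Lemma 3.2]{Ske09}}]\label{multlem}
If $G$ is a full Hilbert module over a unital $C^*$-algebra, then some finite multiple $G^k$ has a unit vector.
\end{lem}

This lets us turn a missing unit vector into an obstruction to stability.

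\begin{lem}\label{stablem}
Let $G=F\oplus E'$ be a full Hilbert $C(X)$-module, where $F$ is a finite sum of line bundles and $E'$ has no unit vector. Then $\sK(G)$ is not stable.
\end{lem}

\begin{proof}
Suppose $\sK(G)$ is stable. Then there are isometries $v_1,v_2,\ldots\in\sB^a(G)$ with mutually orthogonal ranges such that $\sum_iv_iv_i^*$ converges strictly to $1$. The projection $p$ onto $F$ is compact, so $\|pv_i\|=\|pv_iv_i^*\|\to0$. By Lemma \ref{multlem} there are $\xi_1,\ldots,\xi_k\in G$ with $\sum_l\langle\xi_l,\xi_l\rangle=1$. The elements $\zeta_i:=\sum_{l=1}^kv_{i+l}\xi_l$ are unit vectors, and $\|p\zeta_i\|\to0$. For large $i$, the section $(1-p)\zeta_i\in E'$ has no zero. This contradicts the hypothesis on $E'$.
\end{proof}

\section{Holes}\label{holesec}

To make a family of pairs inessential, we wish to remove the common zeros of some separating functions. Zero sets of continuous functions may be very irregular. We gain control by first perturbing the functions with new independent parameters, and then removing a neighbourhood of the zeros.

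\begin{defi}
Let $Y$ be locally compact and let $G=(G_1,\ldots,G_k)\colon Y\to\R^k$ be continuous. The \emph{hole} of $G$ is the open set
\[
O(G)~:=~\bigl\{(y,t)\in Y\times I^k\colon|t_i-G_i(y)|<1\text{ for }i=1,\ldots,k\bigr\}.
\]
We call $k$ the \emph{rank} of the hole.
\end{defi}

\begin{lem}\label{holelem}
There are isomorphisms $H_c^q(O(G))\cong H_c^{q-k}(G^{-1}(0))$ that commute with all $\Sq^i$.
\end{lem}

\begin{proof}
Let $k=1$. Then $G^{-1}(0)\times(-1,1)$ is closed in $O(G)$. Its complement is the disjoint union of the two open sets
\begin{align*}
O_+&=\{(y,t)\colon0<G(y)<2,\ G(y)-1<t\le1\},\\
O_-&=\{(y,t)\colon-2<G(y)<0,\ -1\le t<G(y)+1\}.
\end{align*}
The map $(y,t)\mapsto\bigl(y,\frac{1-t}{2-G(y)}\bigr)$ is a homeomorphism from $O_+$ onto $G^{-1}((0,2))\times[0,1)$. So $H_c^*(O_+)=0$, and likewise $H_c^*(O_-)=0$. By Section \ref{Icoh},
\[
H_c^q(O(G))~\cong~H_c^q\bigl(G^{-1}(0)\times(-1,1)\bigr)~\cong~H_c^{q-1}(G^{-1}(0)),
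\]
and both isomorphisms commute with the squares.

For $k>1$ put $G':=(G_1,\ldots,G_{k-1})$. Then $O(G)$ is the hole of $G_k$, considered as a function on the locally compact space $O(G')$. The zero set of that function is the hole of the restriction of $G'$ to $G_k^{-1}(0)$. Now apply the case of rank one, and induction.
\end{proof}

\begin{cor}\label{holecor}
If $c<k$, then $\Sq_c$ vanishes on $H_c^*(O(G))$.
\end{cor}

\begin{proof}
In degree $q$, the operation corresponds to $\Sq^{q-c}$ on classes of degree $q-k<q-c$.
\end{proof}

\section{Systems of holes}\label{syssec}

We extend Corollary \ref{holecor} to finite unions of holes, where later holes may depend on the parameters of earlier ones. Throughout this section we fix positive integers $k(1),k(2),\ldots$\,.

\begin{defi}\label{sysdef}
A \emph{system of holes} over a locally compact space $Y$ consists of a finite totally ordered set $J$ and, for each $j\in J$, a \emph{type} $s(j)\in\N$ and a continuous map
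\[
G_j\colon T\longrightarrow\R^{k(s(j))},\qquad\text{where}\quad T:=Y\times\prod_{i\in J}I_i,\quad I_i:=I^{k(s(i))}.
\]
Writing points of $T$ as $z=(y,(t_i)_{i\in J})$, the holes of the system are the open sets
\[
O_j~:=~\{z\in T\colon\|t_j-G_j(z)\|_\infty<1\}.
\]
We require:
\begin{enumerate}
\item $G_j$ depends only on $y$ and on the $t_i$ with $i<j$.
\item $O_i\cap O_j=\emptyset$ whenever $i\ne j$ and $s(i)=s(j)$.
\end{enumerate}
\end{defi}

\begin{ob}\label{subob}
A subset $J'\subset J$ determines a system over $Y\times\prod_{i\notin J'}I_i$, with the same total space $T$ and with the holes $O_j$ $(j\in J')$. Also, a system over $Y$ restricts to a system over every locally compact subspace of $Y$.
\end{ob}

Fix $S\in\N$. We define words $W_{S+1},W_S,\ldots,W_1$ in the letters $1,\ldots,S$ by letting $W_{S+1}$ be the empty word and
\[
W_s~:=~W_{s+1}\;s\;W_{s+1}.
\]
For $S=3$, for instance, $W_1=3\,2\,3\,1\,3\,2\,3$. The letter $\sigma$ occurs $2^{\sigma-1}$ times in $W_1$. It will be essential that this number does not depend on $S$.

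\begin{defi}
Let $W_s=\sigma_1\ldots\sigma_\ell$. An \emph{operation of level $s$} is a composite $\Theta=\Sq_{c_\ell}\circ\cdots\circ\Sq_{c_1}$ with
\begin{equation}\label{level}
0~\le~c_i~<~k(\sigma_i)-(\sigma_i-s)\qquad(i=1,\ldots,\ell).
\end{equation}
\end{defi}

\begin{thm}\label{systhm}
Suppose all types in a system of holes lie in $\{s,\ldots,S\}$, and let $O$ be the union of the holes. Then every operation of level $s$ vanishes on $H_c^*(O)$.
\end{thm}

\begin{proof}
We use downward induction on $s$, for all systems at once. For $s=S+1$ the set $O$ is empty. Let $s\le S$. An operation of level $s$ has the form
\[
\Theta~=~\Theta''\circ\Sq_c\circ\,\Theta'\qquad\text{with }c<k(s),
\]
where $\Theta'$ and $\Theta''$ belong to the two copies of $W_{s+1}$. Let $\Theta^+$ arise from $\Theta'$ by raising each lower index by one. By \eqref{level}, both $\Theta^+$ and $\Theta''$ are operations of level $s+1$. By \eqref{shift}, $\delta\circ\Theta'=\Theta^+\circ\delta$.

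Let $O'$ be the union of the holes of type greater than $s$. Fix $j$ of type $s$. We claim that
\begin{equation}\label{claim}
\Sq_c\circ\,\Theta'\quad\text{vanishes on}\quad H_c^*(O_j\setminus O').
\end{equation}
Divide the indices of type greater than $s$ into the set $J_-$ of those before $j$ and the set $J_+$ of those after $j$. Put
\[
P~:=~O_j\setminus\bigcup_{i\in J_-}O_i,\qquad U~:=~P\cap\bigcup_{i\in J_+}O_i.
\]
Then $P$ is locally compact, $U$ is open in $P$, and $P\setminus U=O_j\setminus O'$. We look at $P$ in two ways.

Firstly, neither $G_j$ nor membership in $O_i$ $(i\in J_-)$ depends on $t_j$. Hence, the complement of $\bigcup_{i\in J_-}O_i$ has the form $Y_1\times I_j$ for a closed subset $Y_1$ of $Y\times\prod_{i\ne j}I_i$, and $P$ is the hole of the map $G_j\colon Y_1\to\R^{k(s)}$. By Corollary \ref{holecor}, $\Sq_c$ vanishes on $H_c^*(P)$.

Secondly, membership in $P$ does not depend on the $t_i$ with $i\in J_+$. Hence, $P=Y_2\times\prod_{i\in J_+}I_i$ for a locally compact subspace $Y_2$ of $Y\times\prod_{i\notin J_+}I_i$. By Observation \ref{subob}, the sets $P\cap O_i$ $(i\in J_+)$ are the holes of a system over $Y_2$ with types greater than $s$. By induction, $\Theta^+$ vanishes on $H_c^*(U)$.

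Now let $x\in H_c^*(P\setminus U)$. Then $\delta\Theta'x=\Theta^+\delta x=0$ in $H_c^*(U)$. So $\Theta'x$ is the restriction of a class in $H_c^*(P)$, and therefore $\Sq_c\Theta'x=0$. This proves \eqref{claim}.

Since holes of the same type are disjoint, $O\setminus O'$ is the disjoint union of the finitely many relatively open sets $O_j\setminus O'$ with $s(j)=s$. By \eqref{claim}, $\Sq_c\circ\,\Theta'$ vanishes on $H_c^*(O\setminus O')$. Consequently, for every $x\in H_c^*(O)$ the class $\Sq_c\Theta'x$ comes from $H_c^*(O')$. By Observation \ref{subob} and induction, $\Theta''$ vanishes on $H_c^*(O')$. Thus $\Theta x=0$.
\end{proof}

\begin{rem}
If the types appeared in $J$ in increasing order, one square for each type would suffice. We cannot arrange that in Section \ref{basesec}. Each hole brings new parameters, these bring new pairs, and the new pairs call for further holes of every type. The repetitions in $W_1$ are the price for this interleaving.
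\end{rem}

\section{Squares of polynomials}\label{polysec}

Here we show that the operations of Section \ref{syssec} can be chosen so as not to annihilate a given polynomial in Chern classes.

Let $x_1,x_2,\ldots$ be indeterminates of cohomological degree $2$. The squares act on $\F_2[x_1,x_2,\ldots]$ as they do on a product of complex projective spaces. That is, the odd squares vanish and, in multi-index notation,
\begin{equation}\label{Sqmon}
\Sq^{2b}x^\beta~=~\sum_{0\le\gamma\le\beta,\ |\gamma|=b}\binom{\beta}{\gamma}x^{\beta+\gamma}.
\end{equation}
We order monomials lexicographically: $x^\alpha\prec x^\beta$, if $\alpha_n<\beta_n$ for the first $n$ with $\alpha_n\ne\beta_n$. The \emph{least monomial} of a nonzero polynomial is the smallest one that occurs in it. The least monomial of a product is the product of the least monomials of the factors.

\begin{lem}\label{polylem}
Let $f$ be a nonzero homogeneous polynomial with least monomial $x^\alpha$. Let $N\in\N$ and put $c:=2(\alpha_1+\cdots+\alpha_N)$. Then $\Sq_cf$ is nonzero and homogeneous, and its least monomial is
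\[
\prod_{n\le N}x_n^{\alpha_n}\prod_{n>N}x_n^{2\alpha_n}.
\]
\end{lem}

\begin{proof}
Write multi-indices as $\beta=(\beta',\beta'')$, where the head $\beta'$ consists of the first $N$ entries. We have $\Sq_cf=\Sq^{2b}f$ with $b=|\alpha''|$. Let $x^\beta$ occur in $f$, and consider a term $x^{\beta+\gamma}$ of \eqref{Sqmon}. Its head satisfies $\beta'+\gamma'\succeq\beta'\succeq\alpha'$. It equals $\alpha'$ only if $\beta'=\alpha'$ and $\gamma'=0$. In that case homogeneity gives $|\beta''|=b=|\gamma''|$, so that $\gamma''=\beta''$ and the coefficient is $1$.

Therefore, the monomials of $\Sq_cf$ with head $\alpha'$ are exactly the $x^{(\alpha',2\beta'')}$ for which $x^{(\alpha',\beta'')}$ occurs in $f$. They are distinct, so none of them cancels. All other monomials have a larger head. The least one is $x^{(\alpha',2\alpha'')}$.
\end{proof}

Now fix two sequences of positive integers with
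\begin{equation}\label{growth}
e_n\le m_n\quad\text{for all }n,\qquad\qquad m_n/e_n\longrightarrow\infty.
\end{equation}
A polynomial is \emph{admissible}, if it is nonzero and homogeneous and if its least monomial $x^\alpha$ satisfies $\alpha_n\le e_n$ for all $n$. Choose $N_1<N_2<\ldots$ such that
\begin{equation}\label{Ns}
m_n~\ge~2^{2^s-1}e_n\qquad\text{for all }n>N_s,
\end{equation}
and specify the ranks of Section \ref{syssec} as
\begin{equation}\label{ks}
k(s)~:=~s+2(m_1+\cdots+m_{N_s}).
\end{equation}

\begin{prop}\label{polyprop}
For every admissible $f$ and every $S\in\N$ there is an operation $\Theta$ of level $1$ such that $\Theta f$ is nonzero in
\[
R~:=~\F_2[x_1,x_2,\ldots]\big/\bigl(x_1^{m_1+1},x_2^{m_2+1},\ldots\bigr).
\]
\end{prop}

\begin{proof}
Let $W_1=\sigma_1\ldots\sigma_\ell$. Starting from $f_0:=f$, define $f_i:=\Sq_{c_i}f_{i-1}$, where $c_i$ is the index that Lemma \ref{polylem} assigns to $f_{i-1}$ and $N=N_{\sigma_i}$. In step $i$, the exponent of $x_n$ in the least monomial is doubled if $n>N_{\sigma_i}$, and is unchanged otherwise.

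If $n\le N_1$, this exponent never changes. If $N_s<n\le N_{s+1}$, it is doubled only at letters $\sigma\le s$, hence at most $1+2+\cdots+2^{s-1}=2^s-1$ times. By \eqref{growth} and \eqref{Ns}, the exponent of $x_n$ in the least monomial of every $f_i$ is at most $m_n$.

In particular, $f_\ell$ is nonzero in $R$. Moreover, $c_i\le2(m_1+\cdots+m_{N_{\sigma_i}})=k(\sigma_i)-\sigma_i$. So \eqref{level} holds with $s=1$, and $\Theta:=\Sq_{c_\ell}\circ\cdots\circ\Sq_{c_1}$ has level $1$.
\end{proof}

\section{The base space}\label{basesec}

We now put the two preceding sections together.

\begin{thm}\label{basethm}
Let $(e_n)$ and $(m_n)$ satisfy \eqref{growth}. Then there are a compactum $X$ with $\dim X\le\omega$ and continuous maps $\pi_n\colon X\to\CP^{m_n}$ with the following property. If $L_n$ denotes the pullback under $\pi_n$ of the tautological line bundle, then
\[
f\bigl(c_1(L_1),c_1(L_2),\ldots\bigr)~\ne~0\quad\text{in }H^*(X)
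\]
for every admissible polynomial $f$.
\end{thm}

\begin{proof}
\emph{Construction.} Put
\[
Q~:=~\prod_{n\in\N}\CP^{m_n}\times I^\N,
\]
and let $\pi_n$ be the projection onto $\CP^{m_n}$. By continuity and the K\"unneth formula, $H^*(Q)=R$, where $x_n$ is the Chern class of the $n$-th tautological bundle.

Choose a dense sequence $\cF=\{g_1,g_2,\ldots\}$ in $C(Q,\R)$ such that each $g_s$ depends on only finitely many of the coordinates of $I^\N$. For every pair $(A,B)$ in $Q$ there is a $g\in\cF$ with
\begin{equation}\label{sep}
g<-2\text{ on }A,\qquad g>2\text{ on }B.
\end{equation}

With $k(s)$ as in \eqref{ks}, a \emph{task} is a tuple $(s;f_2,\ldots,f_{k(s)})$ with $s\in\N$ and $f_i\in\cF$. There are countably many tasks, and we enumerate them by $j=1,2,\ldots$\,. If the $j$-th task is $(s;f_2,\ldots,f_{k(s)})$, we put $s(j):=s$ and
\[
G_j~:=~\bigl(2^{j+2}g_s-6,\ f_2,\ \ldots,\ f_{k(s)}\bigr)\colon Q\longrightarrow\R^{k(s)}.
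\]
Choose successively sets $D_j\subset\N$ with $k(s(j))$ elements. We require the elements of $D_j$ to be larger than those of $D_1,\ldots,D_{j-1}$, and larger than the indices of all coordinates of $I^\N$ on which $G_1,\ldots,G_j$ depend. Let $t_j\colon Q\to I^{k(s(j))}$ collect the coordinates with index in $D_j$. Define
\[
O_j~:=~\{z\in Q\colon\|t_j(z)-G_j(z)\|_\infty<1\},\qquad\qquad X~:=~Q\setminus\bigcup_{j\in\N}O_j.
\]
The $O_j$ are open, so $X$ is a compactum.

\emph{Dimension.} Let $(A_1,B_1)$ be a pair in $X$. It is also a pair in $Q$. Choose $s$ such that $g_s$ satisfies \eqref{sep} for this pair. Let $(A_i,B_i)$ $(i=2,\ldots,k(s))$ be any further pairs in $X$, and choose $f_i\in\cF$ satisfying \eqref{sep} for $(A_i,B_i)$. Let $j$ be the number of the task $(s;f_2,\ldots,f_{k(s)})$.

For each $i=1,\ldots,k(s)$, the $i$-th component of $G_j$ is less than $-2$ on $A_i$ and greater than $2$ on $B_i$. So the $i$-th component $h_i$ of $G_j-t_j$ is negative on $A_i$ and positive on $B_i$. A common zero of the $h_i$ lies in $O_j$, hence not in $X$. Thus, the family is inessential. Since $k(s)$ depends only on $(A_1,B_1)$, we have $\dim X\le\omega$.

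\emph{Cohomology.} By the choice of the $D_i$, the map $G_j$ does not depend on $t_i$ for $i\ge j$. On $O_j$ the first component of $G_j$ has modulus less than $2$, which means that
\[
2^{-j}~<~g_{s(j)}~<~2^{1-j}\qquad\text{on }O_j.
\]
So $O_i\cap O_j=\emptyset$ whenever $i\ne j$ and $s(i)=s(j)$. It follows that, for every $r$, the sets $O_1,\ldots,O_r$ are the holes of a system with total space $Q$. Its base is the product of all factors of $Q$ other than the intervals with index in $D_1\cup\cdots\cup D_r$.

Suppose an admissible polynomial $f$, considered as a class in $H^*(Q)$, restricts to $0$ on $X$. By continuity, it restricts to $0$ on $Q\setminus O$, where $O=O_1\cup\cdots\cup O_r$ for some $r$. By \eqref{les}, $f$ is the image of a class in $H_c^*(O)$. Put $S:=\max\{s(1),\ldots,s(r)\}$. By Theorem \ref{systhm}, every operation $\Theta$ of level $1$ annihilates that class, so $\Theta f=0$ in $H^*(Q)=R$. This contradicts Proposition \ref{polyprop}.
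\end{proof}

Recall from \cite{AG78} that $X$ has \emph{property C}, if for every sequence of open covers $\mathcal U_n$ there are families $\mathcal V_n$ of pairwise disjoint open sets such that each member of $\mathcal V_n$ lies in a member of $\mathcal U_n$, and such that $\bigcup_n\mathcal V_n$ covers $X$.

\begin{cor}\label{Ccor}
The compactum $X$ does not have property C.
\end{cor}

\begin{proof}
Let $\mathcal U_n$ be an open cover by sets on which $L_n$ is trivial, and suppose there are families $\mathcal V_n$ as above. Then $L_n$ is trivial on the union $V_n$ of the members of $\mathcal V_n$. Multiplying a section of length one on $V_n$ by a continuous function that is nonzero exactly on $V_n$, we obtain a section of $L_n$ over $X$. These sections have no common zero. By Lemma \ref{cuplem}, a product of distinct classes $c_1(L_n)$ vanishes. But a product of distinct $x_n$ is admissible.
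\end{proof}

\section{Continuous fields of Hilbert spaces}\label{P1sec}

This section answers Problem 1. Here and in Section \ref{P2sec}, unless stated otherwise, $X$ and $L_n$ are those of Theorem \ref{basethm} for $e_n=n$ and $m_n=n^2$. For an infinite set $M\subset\N$ we put
\[
E_M~:=~\bigoplus_{n\in M}L_n.
\]
This is a countably generated Hilbert $C(X)$-module, and all its fibres are infinite-dimensional.

\begin{thm}\label{DDthm}
The compactum $X$ is weakly infinite-dimensional, with $\dim X\le\omega$. The modules $E_M$ have the following properties:
\begin{enumerate}
\item No $E_M$ has a unit vector. In particular, $E_M\not\cong\ell^2(C(X))$.
\item There is an inner product preserving module map $E_M\to E_{M'}$, if and only if $M\subset M'$. In particular, the continuum many modules $E_M$ are pairwise nonisomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
A product of distinct $x_n$ is admissible. So Part 1 follows from Lemma \ref{cuplem} and Theorem \ref{basethm}.

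In Part 2 only necessity needs a proof. Suppose there is such a map and $n\in M\setminus M'$. Its components $L_n\to L_l$ $(l\in M')$ are sections of the line bundles $L_n^*\otimes L_l$. They have no common zero, because the map is isometric on each fibre. By Lemma \ref{cuplem}, the polynomial
\[
f~=~\prod_{l\in M_0}(x_l+x_n)
\]
vanishes in $H^*(X)$ for some finite $M_0\subset M'$. The least monomial of $x_l+x_n$ is $x_{\max(l,n)}$. So the least monomial of $f$ is $x_n^a\prod_{l\in M_0,\,l>n}x_l$ with $a\le n-1$. Hence, $f$ is admissible, and this contradicts Theorem \ref{basethm}.
\end{proof}

The fibre of $L_n$ at $z$ is the line $\pi_n(z)\subset\C^{m_n+1}$. So the fibre of $E_\N$ at $z$ is a closed subspace $\varphi(z)$ of the Hilbert space $\eH:=\bigoplus_n\C^{m_n+1}$. The projection $p(z)$ onto $\varphi(z)$ depends strongly continuously on $z$, and it has infinite rank and infinite corank. In the language of \cite{Mic88,GV02} we obtain the following.

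\begin{cor}\label{selcor}
The set-valued map $\varphi$ on the weakly infinite-dimensional compactum $X$ is lower semicontinuous, and its values are infinite-dimensional closed subspaces of $\eH$. Every continuous selection of $\varphi$ takes the value $0$.
\end{cor}

\begin{proof}
Each $h\in\varphi(z_0)$ is the value at $z_0$ of the continuous selection $z\mapsto p(z)h$. This gives lower semicontinuity. The components of a continuous selection without zeros would be sections of the $L_n$ without a common zero, contrary to Lemma \ref{cuplem} and Theorem \ref{basethm}.
\end{proof}

\begin{rem}\label{slowrem}
The projections of the standard basis vectors of $\C^{m_n+1}$ onto $\pi_n(z)$ form a unit vector in $L_n^{m_n+1}$. Part 1 of Theorem \ref{DDthm} needs only $e_n=1$, and then \eqref{growth} just says $m_n\to\infty$. So, in a counterexample to Problem 1, the number of copies of $L_n$ required in Lemma \ref{multlem} may grow as slowly as we wish.
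\end{rem}

\section{Stability}\label{P2sec}

We turn to Problem 2. By Lemma \ref{multlem}, a sufficiently large multiple of $E_M$ does have a unit vector. The choice $e_n=n$ guarantees that this multiple is still not trivial.

\begin{thm}\label{stabthm}
For every infinite $M\subset\N$, the algebra $\sK(E_M)$ is a separable continuous field of $C^*$-algebras over the weakly infinite-dimensional compactum $X$, and each of its fibres is isomorphic to $\sK(\ell^2)$. For no $k\in\N$ is the algebra of $k\times k$ matrices over $\sK(E_M)$ stable. In particular, no multiple $E_M^k$ is isomorphic to $\ell^2(C(X))$.
\end{thm}

\begin{proof}
The first statement holds for the compact operators on every separable continuous field of infinite-dimensional Hilbert spaces. The algebra of $k\times k$ matrices over $\sK(E_M)$ is $\sK(E_M^k)$. Decompose
\[
E_M^k~=~F\oplus E',\qquad F:=\bigoplus_{n\in M,\,n<k}L_n^k,\qquad E':=\bigoplus_{n\in M,\,n\ge k}L_n^k.
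\]
If $E'$ had a unit vector, then by Lemma \ref{cuplem} some monomial $\prod_{n=k}^rx_n^k$ would vanish in $H^*(X)$. This monomial is admissible, because $k\le n=e_n$ for $n\ge k$. So $E'$ has no unit vector. By Lemma \ref{stablem}, $\sK(E_M^k)$ is not stable. The last statement follows, since $\sK(\ell^2(C(X)))=C(X)\otimes\sK(\ell^2)$ is stable.
\end{proof}

The obstruction also survives compact perturbations. This should be compared with the parametrized Weyl--von Neumann theory of Pimsner, Popa and Voiculescu \cite{PPV79}, which assumes a finite-dimensional base. We consider the family $p$ from Section \ref{P1sec} as a projection in the multiplier algebra $\sB^a(C(X,\eH))$ of $C(X)\otimes\sK(\eH)$.

\begin{cor}
All projections $p(z)$ are unitarily equivalent. Nevertheless, there are no unitary multiplier $u$ and constant projection $p_0$ with $p-up_0u^*\in C(X)\otimes\sK(\eH)$.
\end{cor}

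\begin{proof}
The $p(z)$ have the same rank and the same corank. Suppose $u$ and $p_0$ exist. Then $p_0$ has infinite rank. Let $(h_i)$ be an orthonormal sequence in its range, considered as constant sections. For every $a\in C(X)\otimes\sK(\eH)$ we have $\|ah_i\|\to0$. Applying this to $a=(p-up_0u^*)u$, we find $\|puh_i-uh_i\|\to0$. Since $uh_i$ is a unit vector, for large $i$ the section $puh_i$ has no zero. This contradicts Corollary \ref{selcor}.
\end{proof}

\section{Examples}\label{exsec}

We close with two examples. The first explains why our construction cannot start from a product of two-spheres, the most familiar source of nontrivial fields. The second shows that the negative answers do not depend on a locally complicated base.

\begin{ex}
Let $e_n=m_n=1$, so that $\CP^{m_n}=S^2$ and the second condition in \eqref{growth} fails. Suppose $X$ is any compactum with maps $\pi_n\colon X\to S^2$ such that $c_1(L_1)\cdots c_1(L_r)\ne0$ for all $r$. We show that $X$ is strongly infinite-dimensional.

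Fix a square $I^2\subset S^2$. The preimages under the $\pi_n$ of its two pairs of opposite sides form a sequence of pairs in $X$. Suppose the first $2r$ of them are inessential, with functions $h=(h_1,\ldots,h_{2r})$. Put $\pi:=(\pi_1,\ldots,\pi_r)$, $Z:=\pi^{-1}(I^{2r})$ and $Z_0:=\pi^{-1}(\partial I^{2r})$. At each point of $Z_0$, some coordinate of $\pi$ is $\pm1$ and the corresponding coordinate of $h$ has the same sign. So the linear homotopy from $\pi$ to $h$ consists of maps of pairs $(Z,Z_0)\to(\R^{2r},\R^{2r}\setminus\{0\})$. As $h$ has no zero, $\pi$ pulls back the generator of $H^{2r}(I^{2r},\partial I^{2r})$ to $0$. By excision, $c_1(L_1)\cdots c_1(L_r)$ is the image of this pullback in $H^{2r}(X)$, a contradiction.

So the growth condition in Theorem \ref{basethm} cannot be omitted. Here $x_n^2=0$, and there is no room for the doubling of exponents in Lemma \ref{polylem}.
\end{ex}

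\begin{ex}
Let $X$ and $E_M$ be as in Section \ref{P1sec}. Every nonempty compactum $X$ can be embedded into a compact absolute retract $Z$ such that $Z\setminus X$ is a locally finite polyhedron; see \cite[Chapter V]{Bsk67}. In particular, $Z$ is contractible and locally contractible.

The space $Z$ is weakly infinite-dimensional. Indeed, let $(A_i,B_i)$ be a sequence of pairs in $Z$. For some $k$, the traces of the first $k$ pairs on $X$ are inessential. By Tietze's theorem, the functions witnessing this extend, first to $X\cup A_i\cup B_i$ with the required signs, and then to $Z$. The common zero set $Z_0$ of the extensions is a compact subset of $Z\setminus X$. So $\dim Z_0\le d$ for some finite $d$, and the traces on $Z_0$ of the next $d+1$ pairs are inessential. Extending once more, we see that the first $k+d+1$ pairs are inessential in $Z$.

Now put
\[
\widetilde E_M~:=~\{\xi\in C(Z,\eH)\colon\xi|_X\in E_M\}.
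\]
This is a separable Hilbert $C(Z)$-module, and its fibre at each point outside $X$ is $\eH$. Every continuous map $X\to\eH$ extends to $Z$, so the restriction of $\widetilde E_M$ to $X$ is $E_M$. Thus, all fibres of $\widetilde E_M$ are infinite-dimensional, and $\widetilde E_M$ has no unit vector. Moreover, $\sK(E_M)$ is a quotient of $\sK(\widetilde E_M)$, and stability passes to quotients. By Theorem \ref{stabthm}, no matrix algebra over $\sK(\widetilde E_M)$ is stable. So Problems 1 and 2 have negative answers also over a weakly infinite-dimensional compact absolute retract.
\end{ex}

\begin{thebibliography}{HRW07}

\bibitem[AG78]{AG78}
D.F.~Addis and J.H.~Gresham, \emph{A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem}, Fund. Math. \textbf{101} (1978), 195--205.

\bibitem[Bor88]{Bor88}
P.~Borst, \emph{Classification of weakly infinite-dimensional spaces. Part I: A transfinite extension of the covering dimension}, Fund. Math. \textbf{130} (1988), 1--25.

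\bibitem[Bor05]{Bor05}
P.~Borst, \emph{A weakly infinite-dimensional compactum not having property C}, Preprint, 2005.

\bibitem[Bsk67]{Bsk67}
K.~Borsuk, \emph{Theory of retracts}, PWN, Warsaw, 1967.

\bibitem[DD63]{DD63}
J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem[Dra88a]{Dra88a}
A.N.~Dranishnikov, \emph{$Q$-bundles without disjoint sections}, Funct. Anal. Appl. \textbf{22} (1988), 151--152.

\bibitem[Dra88b]{Dra88b}
A.N.~Dranishnikov, \emph{On a problem of P.S.~Aleksandrov}, Mat. Sb. \textbf{135} (1988), 551--557.

\bibitem[Eng95]{Eng95}
R.~Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, 1995.

\bibitem[GV02]{GV02}
V.~Gutev and V.~Valov, \emph{Continuous selections and $C$-spaces}, Proc. Amer. Math. Soc. \textbf{130} (2002), 233--242.

\bibitem[HRW07]{HRW07}
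I.~Hirshberg, M.~R{\o}rdam, and W.~Winter, \emph{$C_0(X)$-algebras, stability and strongly self-absorbing $C^*$-algebras}, Math. Ann. \textbf{339} (2007), 695--732.

\bibitem[Lan95]{Lan95}
E.C.~Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem[Mic88]{Mic88}
E.~Michael, \emph{Continuous selections avoiding a set}, Topology Appl. \textbf{28} (1988), 195--213.

\bibitem[Pol81]{Pol81}
R.~Pol, \emph{A weakly infinite-dimensional compactum which is not countable-dimensional}, Proc. Amer. Math. Soc. \textbf{82} (1981), 634--636.

\bibitem[PPV79]{PPV79}
M.~Pimsner, S.~Popa, and D.~Voiculescu, \emph{Homogeneous $C^*$-extensions of $C(X)\otimes K(H)$. Part I}, J. Operator Theory \textbf{1} (1979), 55--108.

\bibitem[R{\o}r97]{Ror97}
M.~R{\o}rdam, \emph{Stability of $C^*$-algebras is not a stable property}, Doc. Math. \textbf{2} (1997), 375--386.

\bibitem[RSW79]{RSW79}
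L.R.~Rubin, R.M.~Schori, and J.J.~Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. \textbf{10} (1979), 93--102.

\bibitem[SE62]{SE62}
N.E.~Steenrod and D.B.A.~Epstein, \emph{Cohomology operations}, Ann. of Math. Studies, no.~50, Princeton University Press, 1962.

\bibitem[Ske09]{Ske09}
M.~Skeide, \emph{Unit vectors, Morita equivalence and endomorphisms}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 475--518, arXiv: math.OA/0412231.

\bibitem[Spa66]{Spa66}
E.H.~Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[Vil98]{Vil98}
J.~Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
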